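\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext,hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\uth}{\mathrm{U}^{\text{\rm\th}}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbM}{\mathbb{M}}
\newcommand{\mbN}{\mathbb{N}^*}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
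\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef\nn="3236
\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\square$\par\medskip}

\title[Rosy homogeneous structures]
{Rosy homogeneous structures are 1-based and trivial, with rank less than the number of 2-types}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mcM$ be an infinite structure which is interpretable in a homogeneous structure with a finite
relational vocabulary, of any arity. We prove that $\mcM$ is rosy if and only if its algebraically closed
sets of imaginaries form a distributive lattice. In that case its thorn-rank is strictly less than the
number of complete 2-types over the empty set, and this bound is optimal.
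The main step does not assume rosiness: whenever algebraic closure has the exchange property on a
definable set, the resulting pregeometry is trivial.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent
In this article a {\em homogeneous} structure is a countable structure, with a finite relational vocabulary,
in which all isomorphisms between finite substructures are restrictions of automorphisms.
It is {\em binary} if no relation symbol has arity greater than 2.
An infinite homogeneous structure is $\omega$-categorical and eliminates quantifiers; see \cite{Hod} for these
facts and \cite{Mac11} for a survey. For a complete theory $T$, let $S_2(T)$ be the set of its complete
2-types over $\es$.

Koponen \cite{Kop16} proved that the theory $T$ of a binary simple homogeneous structure is supersimple,
with SU-rank at most $|S_2(T)|$. She later showed that it is 1-based \cite{Kop18}, and treated ternary
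supersimple structures in \cite{Kop19}. Her conjecture that every simple homogeneous structure has finite rank
was proved by Baldwin, Freitag and Mutchnik \cite{BFM}, who also obtained 1-basedness and hence
triviality of dependence. Their proof of 1-basedness uses a theorem of Toma\v{s}i\'{c} and Wagner \cite{TW}
on pseudolinear types, which rests on the group configuration theorem for simple theories.

Many homogeneous structures are not simple but still have a good notion of independence.
Examples are the dense linear order, the generic partial order and the generic triangle-free graph.
The natural setting for them is the class of {\em rosy} theories \cite{Ons, EO, Adl}, where forking and
SU-rank are replaced by \th-forking (thorn-forking) and $\uth$-rank.
Simon \cite[Lemma 7.1]{Sim} showed that binary homogeneous structures have finite rank in this sense, and
Onshuus and Simon \cite{OS} extended this to all rosy homogeneous structures.
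Under the further assumption of NIP they proved that such a structure is coordinatized by a set of rank 1,
using the classification of NIP sets of rank 1 in \cite{Sim}.
So the geometry of independence is understood in the simple case and in the NIP case, by unrelated methods.
Neither the group configuration theorem nor a classification of sets of rank 1 is available for
rosy theories in general.

These results also assume that the structure itself is homogeneous. A reduct of a homogeneous structure need not
eliminate quantifiers in any relational vocabulary of bounded arity, even if it is stable
(see \cite{Ton} for an example of Cherlin and Lachlan), and a simple structure may be a reduct of one which is not even rosy.
We therefore consider all structures that are interpretable in a homogeneous one. Our main result is the following.

\begin{theor}\label{main}
Let $\mcM$ be an infinite structure which is interpretable in a homogeneous structure, and let $T$ be its
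complete theory. The following are equivalent:
\begin{itemize}
\item[(a)] $T$ is rosy.
\item[(b)] $T$ is superrosy and its $\uth$-rank is at most $|S_2(T)| - 1$.
\item[(c)] In every model of $T\meq$ the algebraically closed sets form a distributive lattice.
\end{itemize}
If these conditions hold, then $A$ and $B$ are \th-independent over $C$ if and only if
$\acl\meq(AC) \cap \acl\meq(BC) = \acl\meq(C)$, and any three sets which are pairwise \th-independent over a set
are \th-independent over it.
\end{theor}

\noindent
The last sentence says that $T$ is {\em 1-based} and {\em trivial}.
The bound in (b) does not involve the arity, and it is attained for every value of the rank.
For instance, (b) shows that the rank is 1 whenever the automorphism group is 2-transitive.
Condition (a) is not automatic, since the generic parametrized equivalence relation is homogeneous but not
rosy \cite{Adl}.

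Let us separate what is new from what is not. When $\mcM$ is homogeneous, finiteness of the rank is due to
\cite{OS}, and our short proof of it adapts the idea in \cite{BFM} of counting indiscernible sequences.
When $\mcM$ is homogeneous and simple, the whole theorem follows quickly from \cite{BFM}.
The contribution here is 1-basedness, triviality and the optimal bound without simplicity or NIP,
and without homogeneity of $\mcM$ itself. The latter gives new information even about simple and stable structures.

\begin{cor}\label{main corollary}
Let $\mcM$ and $T$ be as in Theorem~\ref{main}.\\
(i) If $T$ is simple, then it is supersimple, 1-based and trivial, with $\su$-rank at most $|S_2(T)| - 1$.\\
(ii) If $T$ is stable, then it is $\omega$-stable and $\mcM$ is interpretable in $(\mathbb{Q}, <)$.\\
(iii) If $T$ is rosy, then it does not interpret a pseudoplane.
\end{cor}

\noindent
Part (ii) weakens $\omega$-stability to stability in a known description of Lachlan's class
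(see \cite{Lac87} and \cite[Section 5]{BBM}).
The heart of the proof of Theorem~\ref{main} is a statement which holds in {\em every} homogeneous structure.

\begin{theor}\label{pregeometries}
Let $\mcM$ be interpretable in a homogeneous structure, let $D \subseteq M\meq$ be finite and let $X$ be a
$D$-definable set in $\mcM\meq$. If the closure operator $A \mapsto \acl\meq(DA) \cap X$ on $X$ has the exchange
property, then it is trivial: the closure of a nonempty set is the union of the closures of its elements.
\end{theor}

\noindent
Macpherson \cite{Mac91} used Ramsey theory to show that no homogeneous structure interprets an infinite group.
We cannot extract a group from a nontrivial pregeometry, so we work with configurations, called boxes, that
retain one feature of an abelian group. This feature is a form of the term condition from universal algebra.
Large abelian boxes are ruled out by the Hales--Jewett theorem, in a way that resembles both Macpherson's
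argument and the lower bound for multiparty protocols in \cite{CFL}.
We then build large abelian boxes from any nontrivial pregeometry, by imitating with dimensions
the proof that two normal subgroups with trivial intersection commute.
This takes the place of the results on pseudolinearity in \cite{Bue, TW}.

One natural question is left open. Thomas \cite{Tho} proved that there is no binary homogeneous pseudoplane.
Corollary~\ref{main corollary} excludes rosy pseudoplanes in all arities, but we do not know whether a
homogeneous structure can interpret a pseudoplane which is not rosy.

Section~\ref{Preliminaries} fixes notation and collects the results that we quote.
Theorem~\ref{pregeometries} is proved in Section~\ref{auxiliary}, which makes no use of rosiness.
Theorem~\ref{main} and Corollary~\ref{main corollary} are deduced in Section~\ref{rank}.

\section{Preliminaries}\label{Preliminaries}

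\noindent
From now on $\mcM$ is an infinite structure interpreted in a homogeneous structure $\mcN$, and $T = Th(\mcM)$.
The interpretation may use one fixed finite set of parameters. Then $T$ is $\omega$-categorical
\cite[Theorem 7.3.8]{Hod}. Our assumption on $\mcM$ is preserved when finitely many imaginary elements are named
by constants, and so is rosiness. We use this freely.

Let $\mbN$ be a monster model of $Th(\mcN)$, and let $\mbM$ be the monster model of $T$ interpreted in it.
We work in $\mbM\meq$ and write $\acl$ and $\dcl$ for $\acl\meq$ and $\dcl\meq$. Sets of parameters are small.
Lower case letters may denote finite tuples, juxtaposition denotes union, and $a \equiv_B a'$ means that
$\tp(a/B) = \tp(a'/B)$. Two tuples are {\em interalgebraic over $B$} if each is algebraic over $B$ and the other.
Finite products and unions of definable sets are regarded as definable sets.
By $\omega$-categoricity, a definable set contains only finitely many types over a given finite set $D$,
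so each of its subsets which is invariant over $D$ is definable over $D$.
We write $[n] = \{1, \ldots, n\}$.

A formula $\varphi(x, e)$ {\em strongly divides} over $B$ if $e \notin \acl(B)$ and
$\{\varphi(x, e') : e' \equiv_B e\}$ is $r$-inconsistent for some $r < \omega$.
A type {\em \th-forks} over $B$ if it implies a finite disjunction of formulas, each of which strongly divides
over $Bb$ for some finite tuple $b$. The $\uth$-rank is the foundation rank of \th-forking, and the $\uth$-rank of
$T$ is the supremum of the ranks of the 1-types of real elements. A rosy theory is {\em superrosy} if all types
have ordinal rank. We need the following standard results.

\begin{fact}\label{facts on rosy theories}
(i) {\rm \cite{Ons, Adl}} Simple theories are rosy. In a rosy theory, \th-independence is a strict independence
relation. That is, it is invariant, symmetric, monotone, base monotone and transitive, it has finite character,
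local character and the extension property, and $a$ is independent from itself over $B$ only if $a \in \acl(B)$.
Morley sequences exist in all types. A type which is finitely satisfiable in $B$ neither forks nor \th-forks over $B$.\\
(ii) {\rm \cite{Ons, Wag}} In a rosy theory the local \th-ranks form a family of automorphism invariant ranks
which do not increase when a type is extended. An extension is \th-forking if and only if one of these ranks drops.
The same holds for forking and the local $D$-ranks in a simple theory.\\
(iii) {\rm \cite{Ons}} In a rosy theory where all $\uth$-ranks are finite,
$\uth(ab/B) = \uth(a/Bb) + \uth(b/B)$. An extension is \th-forking if and only if the $\uth$-rank drops, and
$\uth(a/B) = 0$ if and only if $a \in \acl(B)$.\\
(iv) {\rm \cite{BPW, EO}} Supersimple theories eliminate hyperimaginaries, and therefore forking and \th-forking
coincide in them.\\
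(v) {\rm \cite{Adl}} If the algebraically closed subsets of $\mbM\meq$ form a modular lattice, then $T$ is rosy.
\end{fact}

\noindent
Let $(b_w : w \in \omega^n)$ be a family of possibly infinite tuples. If $L_j \subseteq \omega$ is finite and
$f_j : L_j \to \omega$ is strictly increasing for $j \in [n]$, put $L = L_1 \times \ldots \times L_n$ and
$f(w) = (f_1(w_1), \ldots, f_n(w_n))$. The family is an {\em indiscernible array over $B$} if
$(b_w : w \in L) \equiv_B (b_{f(w)} : w \in L)$ for all such $L$ and $f$.
Part (i) of the next fact follows by compactness from the product Ramsey theorem, and part (ii) is the
multidimensional Hales--Jewett theorem; see \cite{GRS} for both theorems.

\begin{fact}\label{Ramsey facts}
(i) For every family $(b_w : w \in \omega^n)$ of tuples of the same sorts and every $B$, there is an indiscernible
array $(b'_w : w \in \omega^n)$ over $B$ with the following property. For each $L$, any formula over $B$ which
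holds of $(b_{f(w)} : w \in L)$ for all $f$ also holds of $(b'_w : w \in L)$.\\
(ii) Let $\Sigma$ be a finite set and $N, r < \omega$. For all sufficiently large $n$ and every colouring of
$\Sigma^n$ with $r$ colours, there are disjoint nonempty $J_1, \ldots, J_N \subseteq [n]$ and $\sigma \in \Sigma^n$
such that all words which are constant on each $J_\mu$, and agree with $\sigma$ outside
$J_1 \cup \ldots \cup J_N$, have the same colour.
\end{fact}

\noindent
Homogeneity of $\mcN$ enters through the next lemma.

\begin{lem}\label{colouring}
Let $S$ be a $\es$-definable set. There are $k < \omega$ and a map $\chi$ from $S^k$ to a finite set such that
the type of any tuple $(e_1, \ldots, e_N) \in S^N$ is determined by the values
$\chi(e_{\nu_1}, \ldots, e_{\nu_k})$ for $\nu_1, \ldots, \nu_k \in [N]$.
\end{lem}

\begin{pf}
Let $k \geq 2$ bound the arities in the vocabulary of $\mcN$, and let $c$ list the parameters of the
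interpretation. The set $S$ is a $c$-definable quotient of a $c$-definable set of tuples from $\mbN$.
Choose a representative $\hat{e}$ of each $e \in S$, and let $\chi(e_1, \ldots, e_k)$ be the atomic type of
$\hat{e}_1 \ldots \hat{e}_k c$ in $\mbN$. The values in the statement determine the atomic type of
$\hat{e}_1 \ldots \hat{e}_N c$. By quantifier elimination they determine its type in $\mbN$, and hence the type
of $e_1 \ldots e_N$ in $\mbM\meq$.
\end{pf}

\begin{lem}\label{few sequences}
The indiscernible sequences $(e_i : i < \omega)$ in a $\es$-definable set $S$ have only finitely many types over $\es$.
\end{lem}

\begin{pf}
By Ramsey's theorem, such a sequence has an infinite subsequence on which $\chi(e_{i_1}, \ldots, e_{i_k})$ depends
only on the order relations and equalities among $i_1, \ldots, i_k$.
The subsequence has the same type as the original sequence. By Lemma~\ref{colouring}, this type is determined by
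a function between two fixed finite sets.
\end{pf}

\section{An auxiliary result about pregeometries}\label{auxiliary}

\noindent
This section is devoted to Theorem~\ref{pregeometries}. After naming the parameters, we assume that $X$ is
$\es$-definable and that $\cl(A) = \acl(A) \cap X$ is a pregeometry on $X$.
{\em All elements, tuples and sets of parameters in this section come from $X$.}

We write $\dim$ for dimension, and $A \ind_B C$ if $\dim(a/BC) = \dim(a/B)$ for all finite $a \subseteq A$.
A family of tuples is {\em independent over $B$} if each member is independent over $B$ from the union of the others.
A family of elements is {\em free over $B$} if no member lies in the closure of $B$ and the other members.
We write $a \in \cl(B)$ if all entries of $a$ belong to $\cl(B)$.
Dimensions of finite tuples over finite sets are definable, so statements about closure and independence
are preserved when Fact~\ref{Ramsey facts}~(i) is applied. We use three elementary properties.
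\begin{itemize}
\item[(P1)] For all $A$, $B$, $C$ there is an automorphism $\tau$ fixing $B$ pointwise with $\tau(A) \ind_B C$.
\item[(P2)] If $R \ind_B A$, both $e$ and $A_0$ lie in $\cl(BA)$, and $e \in \cl(BA_0R)$, then $e \in \cl(BA_0)$.
\item[(P3)] If $b_1, \ldots, b_r$ are independent over $B$, where $r \geq 1$, and
$e \in \cl(B \cup \{b_j : j \neq h\})$ for every $h \in [r]$, then $e \in \cl(B)$.
\end{itemize}
For (P1), move the elements of a basis of $A$ over $B$ one at a time, using that their types are not algebraic.
Property (P2) holds in any pregeometry, and (P3) follows from it by induction.

The first lemma says that a bounded number of terms of an indiscernible sequence can replace any set of
parameters, however large.

\begin{lem}\label{compression}
For every $q$ there is $m(q) \geq 1$ such that the following holds. If $(e_i : i < \omega)$ is a sequence in $X^q$
which is indiscernible over a finite set $B$, $P \subseteq \omega$ has $m(q)$ elements and $i \notin P$, then
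$e_i \ind_{e_P} B$, where $e_P = (e_p : p \in P)$.
In particular, if $e_i = (z, z')$ and $z' \in \cl(Bz)$, then $z' \in \cl(e_P z)$.
\end{lem}

\begin{pf}
Let $\alpha(r)$ and $\beta(r)$ be the dimensions of any $r$ terms of the sequence over $\es$ and over $B$,
respectively. The increments $\alpha(r+1) - \alpha(r)$ and $\beta(r+1) - \beta(r)$ are nonincreasing in $r$.
They have the same limit, because $0 \leq \alpha - \beta \leq |B|$.
By Lemma~\ref{few sequences} there are only finitely many possibilities for $\alpha$. So there is $m \geq 1$,
depending only on $q$, such that the increments of $\alpha$ are constant from $m$ onwards.
Then $\beta(m+1) - \beta(m) \geq \alpha(m+1) - \alpha(m)$, which says that $\dim(e_i/Be_P) \geq \dim(e_i/e_P)$.
\end{pf}

\noindent
Given tuples $a_{j,l}$ for $j \in [n]$ and $l < \omega$, and $w \in \omega^n$, put
$a_w = (a_{1,w_1}, \ldots, a_{n,w_n})$. Let $a_{w \setminus j}$ be the result of omitting $a_{j,w_j}$ from $a_w$.

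\begin{defin}\label{definition of box}{\rm
Let $D$ be finite. An {\em $n$-box over $D$} is an indiscernible array $(a_w z_w : w \in \omega^n)$ over $D$ of
finite tuples, such that the $a_{j,l}$ are independent over $D$ and $z_w \in \cl(Da_w)$ for all $w$.
Its {\em width} is the length of $z_w$. The box is
\begin{itemize}
\item[(i)] {\em essential} if $z_w \notin \cl(Da_{w \setminus j})$ for all $w$ and $j$;
\item[(ii)] {\em abelian} if $z_{w'} \in \cl(D z_w a_{j,w_j} a_{j,w'_j})$ whenever $w$ and $w'$ differ only in
coordinate $j$.
\end{itemize}
}\end{defin}

\noindent
The example to have in mind is $z_w = a_{1,w_1} + \ldots + a_{n,w_n}$ in a vector space.

\begin{lem}\label{existence of boxes}
Let $D$ be finite, let $a_1, \ldots, a_n$ be independent over $D$, and let $z \in \cl(Da_1 \ldots a_n)$ be a finite tuple.
There is an $n$-box over $D$ such that $a_w z_w \equiv_D a_1 \ldots a_n z$ for all $w$.
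Moreover, it can be chosen so that if $w$ and $w'$ differ only in coordinate $j$, then $z_w$ and $z_{w'}$ agree in
every position where the entry of $z$ belongs to $\cl(D \cup \{a_h : h \neq j\})$.
\end{lem}

\begin{pf}
By induction on $j$ we choose automorphisms $\tau_{j,l}$ for $l < \omega$, and put $a_{j,l} = \tau_{j,l}(a_j)$. Let
\[ E_j = \cl\big(D \cup \{a_{h,l} : h < j, \ l < \omega\} \cup \{a_h : h > j\}\big). \]
Inductively, the tuples displayed here together with $a_j$ are independent over $D$.
By (P1) choose $\tau_{j,l}$ fixing $E_j$ pointwise so that the $a_{j,l}$, $l < \omega$, are independent over $E_j$.
This maintains the induction hypothesis, and in the end all $a_{j,l}$ are independent over $D$.

Let $\tau_w = \tau_{n,w_n} \circ \ldots \circ \tau_{1,w_1}$ and $z_w = \tau_w(z)$.
Then $\tau_w$ fixes $D$ and maps $a_j$ to $a_{j,w_j}$.
If $c \in \cl(D \cup \{a_h : h \neq j\})$, then $\tau_{j-1,w_{j-1}} \circ \ldots \circ \tau_{1,w_1}$ maps $c$ into
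$E_j$, so $\tau_w(c)$ does not depend on $w_j$.
Finally apply Fact~\ref{Ramsey facts}~(i) to obtain indiscernibility.
\end{pf}

\begin{prop}\label{no abelian boxes}
For every $q$ there is $n(q)$ such that if $n \geq n(q)$, then no $n$-box of width $q$, over any finite set,
is both essential and abelian.
\end{prop}

\begin{pf}
Let $k$ and $\chi$ be given by Lemma~\ref{colouring} for $X^q$, and let $m = m(2q)$.
Call $\Sigma \subseteq \{0,1\}^N$ {\em covering} if every function from a subset of $[N]$ of size at most $k$ to
$\{0,1\}$ is a restriction of a member of $\Sigma$.
The probability that $s$ random vectors fail to be covering is at most $(2N)^k (1 - 2^{-k})^s$.
So there are covering sets of size $O(\log N)$, and we can fix $N$ and a covering set $\Sigma$ with
\begin{equation}\label{choice of N}
q + 2qm|\Sigma| < N.
\end{equation}
Suppose that we have an essential abelian $n$-box of width $q$ over $D$.
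For a word $\sigma = (\sigma_1, \ldots, \sigma_n)$ with letters in $\{0,1\}^N$ and for $\nu \in [N]$, define
$w^\nu(\sigma) \in \{m, m+1\}^n$ by $w^\nu(\sigma)_j = m + \sigma_j(\nu)$. Put
\[ z(\sigma) = \big(z_{w^1(\sigma)}, \ldots, z_{w^N(\sigma)}\big). \]

\noindent
{\bf Claim.} If $\sigma \in \Sigma^n$, then $\dim(z(\sigma)) < N$.

\medskip

\noindent
{\em Proof of the claim.}
Fix $J \subseteq [n]$. For $v \in \omega^{[n] \setminus J}$ let $e(v) = (z_u, z_{u'})$, where $u$ and $u'$ extend $v$
and have the constant values $m$ and $m+1$, respectively, on $J$.
Let $B = D \cup \{a_{j,m}, a_{j,m+1} : j \in J\}$.
Since the box is abelian, changing one coordinate at a time shows that $z_{u'} \in \cl(Bz_u)$.
Let $v_r$ be the constant word with value $r$, and let $y_J = (e(v_0), \ldots, e(v_{m-1}))$.
This tuple has $2qm$ entries and depends only on $J$.
If all entries of $v$ are at least $m$, then the sequence
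\[ e(v_0), \ \ldots, \ e(v_{m-1}), \ e(v), \ e(v + v_1), \ e(v + v_2), \ \ldots \]
is indiscernible over $B$, because the words increase strictly in every coordinate.
Lemma~\ref{compression} now gives $z_{u'} \in \cl(y_J z_u)$.

For $c \in \Sigma$ let $J(c) = \{j : \sigma_j = c\}$. Each $w^\nu(\sigma)$ is obtained from $(m, \ldots, m)$ by
successively switching some of the sets $J(c)$ from $m$ to $m+1$.
Hence $z(\sigma)$ lies in the closure of $z_{(m, \ldots, m)}$ and the tuples $y_{J(c)}$, $c \in \Sigma$.
The claim follows from~(\ref{choice of N}).

\medskip

Colour each word $\sigma$ by the function which sends $(\nu_1, \ldots, \nu_k) \in [N]^k$ to
$\chi(z_{w^{\nu_1}(\sigma)}, \ldots, z_{w^{\nu_k}(\sigma)})$.
The number of colours is bounded independently of $n$ and of the box.
So if $n$ is large enough in terms of $q$, Fact~\ref{Ramsey facts}~(ii) gives $J_1, \ldots, J_N$ and a set
$\Lambda \subseteq \Sigma^n$ of words of one colour, which consists of all words that are constant on each $J_\mu$
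and have prescribed letters elsewhere. Fix $\sigma \in \Lambda$.
Let $\sigma^*$ have the same prescribed letters, and on $J_\mu$ let it have the letter $\delta_\mu \in \{0,1\}^N$
which takes the value 1 exactly at $\mu$.

Given $\nu_1, \ldots, \nu_k$, each $\delta_\mu$ agrees at these places with some member of $\Sigma$.
So there is $\sigma' \in \Lambda$ with $w^{\nu_i}(\sigma') = w^{\nu_i}(\sigma^*)$ for all $i \in [k]$.
It follows that $\sigma^*$ has the same colour as $\sigma$.
By Lemma~\ref{colouring}, $z(\sigma^*) \equiv z(\sigma)$, and so $\dim(z(\sigma^*)) < N$.

On the other hand, let $\nu \in [N]$, $w = w^\nu(\sigma^*)$ and $j \in J_\nu$.
Of the $N$ words $w^\mu(\sigma^*)$, only $w$ has the value $m+1$ at $j$.
As the box is essential, (P2) shows that $z_w$ is not in the closure of $D$ and all $a_{h,l}$ with
$(h,l) \neq (j, m+1)$. That closure contains the other $N-1$ members of $z(\sigma^*)$.
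Since $\nu$ was arbitrary, $\dim(z(\sigma^*)) \geq N$, a contradiction.
\end{pf}

\noindent
We also need a way to iterate a configuration. The tuples in the next lemma may be infinite.

\begin{lem}\label{walks}
Suppose that $g \ind_B Y$ and $g \ind_B Y'$. Then there are $Y_0, Y_1, \ldots$ and $g_1, g_2, \ldots$ such that
$Y_0, g_1, g_2, \ldots$ are independent over $B$, and $g_t Y_{t-1} Y_t$ has the same type over $B$ as $gYY'$ if $t$
is odd, and as $gY'Y$ if $t$ is even.
\end{lem}

\begin{pf}
Start with $Y_0 = Y$. At step $t$, the tuple $Y_{t-1}$ has the type over $B$ of $Y$ if $t$ is odd and of $Y'$ if $t$ is
even. So there is $g_t Y_t$ with the required type over $BY_{t-1}$, and by (P1) we may take it independent over
$BY_{t-1}$ from all earlier tuples. Since $g_t \ind_B Y_{t-1}$, transitivity gives
$g_t \ind_B Y_0 g_1 \ldots g_{t-1}$.
\end{pf}

\subsection{Proof of Theorem~\ref{pregeometries}}

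Suppose that the pregeometry is not trivial. Then it has a circuit with at least three elements.
By naming all but three of them, we may assume that there is a {\em triangle}, that is, three elements such that
any two are free and each lies in the closure of the other two.
We will contradict Proposition~\ref{no abelian boxes}.
A first application of that proposition shows that the pregeometry is not linear, in the following sense.

\begin{lem}\label{nonlinear}
There are a finite tuple $g$ and elements $x_i, c_i$, for $i < \omega$, such that the $x_i$ are free over $g$,
each $c_i$ lies in $\cl(gx_i)$ and belongs to a triangle, and $c_{i'} \notin \cl(x_i x_{i'} c_i)$ whenever $i \neq i'$.
\end{lem}

\begin{pf}
Lemma~\ref{walks}, applied to a triangle, gives free elements $y_0, a_1, a_2, \ldots$ and elements
$y_1, y_2, \ldots$ such that each $\{a_t, y_{t-1}, y_t\}$ is a triangle.
Let $n = n(1)$. Then $y_n \in \cl(y_0 a_1 \ldots a_n)$.
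If $y_n$ were in the closure of $y_0$ and the $a_h$ with $h \neq j$, then so would be $y_{j-1}$ and $y_j$, and hence
$a_j$, which is impossible.
So Lemma~\ref{existence of boxes} with $z = y_n$ gives an essential $n$-box of width 1 over $\{y_0\}$.
By Proposition~\ref{no abelian boxes} it is not abelian; let $w$, $w'$ and $j$ witness this.

Put $g = y_0 a_{w \setminus j}$ and $x_i = a_{j,i}$. Let $c_i = z_u$, where $u$ is $w$ with $w_j$ replaced by $i$.
For $i \neq i'$ we have
\[ \dim(c_{i'} / x_i x_{i'} c_i) = \dim(x_i c_i x_{i'} c_{i'}) - \dim(x_i c_i) - 1. \]
By indiscernibility this does not depend on $i$ and $i'$, and it is positive for $i = w_j$ and $i' = w'_j$.
The other assertions are immediate.
\end{pf}

\noindent
For all $i, p < \omega$, choose in turn a triangle $\{c_i, y^{i,p}, y'^{\,i,p}\}$ in such a way that the $y^{i,p}$ are
free over $g$ and all $x_i$. The $y'^{\,i,p}$ are then free over the same set.
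Apply Lemma~\ref{walks} over $B = \{x_i : i < \omega\}$ to the tuples $(g, c_0, c_1, \ldots)$, $(y^{i,p})$ and
$(y'^{\,i,p})$, and then apply Fact~\ref{Ramsey facts}~(i).
We obtain finite tuples $g_t$ and elements $c_t^i$ for $t \geq 1$, and elements $x_i$ and $y_t^{i,p}$ for $t \geq 0$,
with these properties:
\begin{itemize}
\item[(W1)] The $g_t$ are independent, and the elements $x_i$ and $y_0^{i,p}$ together are free over the union of the $g_t$.
\item[(W2)] $c_t^i \in \cl(g_t x_i)$, and $\{c_t^i, y_{t-1}^{i,p}, y_t^{i,p}\}$ is a triangle.
\item[(W3)] $c_t^{i'} \notin \cl(x_i x_{i'} c_t^i)$ if $i \neq i'$.
\item[(W4)] The tuples $\big(x_i, (c_t^i)_{t \geq 1}, (y_t^{i,p})_{t \geq 0}\big)$, indexed by $(i,p) \in \omega^2$,
form an indiscernible array over the union of the $g_t$.
\end{itemize}
By (W2), $y_s^{i,p}$ and $y_t^{i,p}$ are interalgebraic over $x_i g_{s+1} \ldots g_t$ for $s < t$. Consequently:
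\begin{itemize}
\item[(W5)] Property (W1) remains true if each $y_0^{i,p}$ is replaced by $y_t^{i,p}$, where $t$ may depend on $i$ and $p$.
\end{itemize}

It may help to think of $y_t^{i,p}$ as the position at time $t$ of particle $p$ in fibre $i$.
We will find $d \geq 1$ such that the motion in $d+1$ fibres determines the motion in all fibres, while the motion
in $d$ fibres does not. If the motions formed a group, then the subgroups acting trivially on two disjoint sets of
$d$ fibres would be normal with trivial intersection, so they would commute.
The argument below carries this out without a group.

Let $m = m(2)$, and put
\[ U_t^i = (y_t^{i,p} : p < m), \qquad V_t^i = (y_t^{i,p} : m \leq p < 2m). \]
For finite $I \subseteq \omega$ write $x_I = (x_i : i \in I)$ and $V_t^I = (V_t^i : i \in I)$, and define $U_t^I$ likewise.
For $s < t$, the pairs $(y_s^{i,p}, y_t^{i,p})$, $p < \omega$, form a sequence which is indiscernible over
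$x_i g_{s+1} \ldots g_t$. So Lemma~\ref{compression} gives:
\begin{itemize}
\item[(W6)] $V_s^i$ and $V_t^i$ are interalgebraic over $U_s^i U_t^i$, and $U_s^i$ and $U_t^i$ are interalgebraic over
$V_s^i V_t^i$.
\end{itemize}
By (W4) we can define $\rho_{s,t}(r) = \dim(V_t^I / x_I V_s^I)$, where $I$ is any set of size $r$.
By (W5), more generally,
\begin{equation}\label{rho}
\dim(V_t^{I'} / x_I V_s^I) = \rho_{s,t}(|I'|) \quad \text{whenever } I' \subseteq I.
\end{equation}
Thus $\rho_{s,t}$ is nondecreasing. It is bounded by the length of $g_{s+1} \ldots g_t$.

\begin{lem}\label{two fibres}
$\rho_{s,t}(1) < \rho_{s,t}(2)$ for all $s < t$.
\end{lem}

\begin{pf}
Otherwise $V_t^1 \in \cl(x_0 x_1 V_s^0 V_s^1 V_t^0)$. Let $K = x_0 x_1 V_s^0 V_s^1 g_{s+1} \ldots g_{t-1}$.
By (W2), $\cl(K)$ contains $V_{t-1}^0$ and $V_{t-1}^1$, and $\cl(Kc_t^0)$ contains $V_t^0$.
Hence $\cl(Kc_t^0)$ contains $V_t^1$, and by (W2) again it contains $c_t^1$.
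But $K \ind_{x_0 x_1} g_t$ by (W5), and $c_t^0, c_t^1 \in \cl(g_t x_0 x_1)$.
So (P2) gives $c_t^1 \in \cl(x_0 x_1 c_t^0)$, contradicting (W3).
\end{pf}

\noindent
The function $\rho_{s,t}$ is determined by the type of the indiscernible sequence $(x_i V_s^i V_t^i : i < \omega)$ in
$X^{2m+1}$. By Lemma~\ref{few sequences} and Ramsey's theorem, there are $t_{-1} < t_0 < t_1 < \ldots$ such that
$\rho_{t_h, t_j}$ is the same function $\rho$ for all $h < j$.
From now on we write $U_j^i$ and $V_j^i$ for $U_{t_j}^i$ and $V_{t_j}^i$. For $j \geq 0$ let $a_j$ be the
concatenation of the $g_t$ with $t_{j-1} < t \leq t_j$. Thus:
\begin{itemize}
\item[(W7)] Over $x_i a_j$, the tuple $U_{j-1}^i$ is interalgebraic with $U_j^i$, and $V_{j-1}^i$ is interalgebraic with $V_j^i$.
\end{itemize}
Let $d$ be the largest number with $\rho(d) < \rho(d+1)$. It exists, and $d \geq 1$, by Lemma~\ref{two fibres} and
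the boundedness of $\rho$. Put $q = m(d+1)$ and $n = \max\{2, n(q)\}$.
Choose disjoint sets $I_0, I_1, \ldots, I_n \subseteq \omega$ with $|I_0| = d+1$ and $|I_j| = d$ for $j \in [n]$,
and let $I$ be their union. Define
\[ G_j = U_{j-1}^{I_j} U_j^{I_j} \ \ (j \in [n]), \qquad D_0 = x_I V_{-1}^I G_1 \ldots G_n, \qquad D = D_0 a_0 V_0^I. \]
By (W7), $V_0^I \in \cl(D_0 a_0)$ and $V_n^I \in \cl(Da_1 \ldots a_n)$.

\begin{lem}\label{properties of the configuration}
(i) $a_0, a_1, \ldots, a_n$ are independent over $D_0$, so $a_1, \ldots, a_n$ are independent over $D$.\\
(ii) If $I' \subseteq I$ and $|I'| \geq d+1$, then $V_n^I \in \cl(D_0 V_n^{I'})$.\\
(iii) If $j \in [n]$ and $i \in I_j$, then $V_0^i$ and $V_n^i$ are interalgebraic over
$D_0 \cup \{a_h : h \in [n], \ h \neq j\}$.\\
(iv) $V_n^I \ind_{D_0} a_1 \ldots a_n$.\\
(v) If $j \in [n]$, then $V_n^{I_0} \notin \cl(D \cup \{a_h : h \in [n], \ h \neq j\})$.
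\end{lem}

\begin{pf}
(i) The sets $I_j$ are disjoint, so by (W5) the tuples
$V_{-1}^I, a_0, a_1 U_0^{I_1}, \ldots, a_n U_{n-1}^{I_n}$ are independent over $x_I$.
By (W7), $G_j \in \cl(x_I a_j U_{j-1}^{I_j})$. Hence
\begin{equation}\label{independent blocks}
V_{-1}^I, \ a_0, \ a_1 G_1, \ \ldots, \ a_n G_n \quad \text{are independent over } x_I,
\end{equation}
and (i) follows.

(ii) This follows from~(\ref{rho}), since $\rho(|I'|) = \rho(|I|)$.

(iii) Use (W6) for the step from $V_{j-1}^i$ to $V_j^i$, and (W7) for the other steps.

(iv) By (W7), (\ref{independent blocks}) and the choice of $\rho$,
\begin{align*}
\dim(V_n^I / D_0 a_1 \ldots a_n) &= \dim(V_0^I / D_0 a_1 \ldots a_n) = \dim(V_0^I / x_I V_{-1}^I) \\
&= \rho(|I|) = \dim(V_n^I / x_I V_{-1}^I) \geq \dim(V_n^I / D_0).
\end{align*}

(v) Let $K = x_I V_{j-1}^I V_j^{I_j}$. Let $R$ consist of the $a_h$ with $0 \leq h \leq n$ and $h \neq j$, together
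with the $U_{h-1}^{I_h}$ for all $h \in [n]$.
By (W7), $\cl(KR)$ contains $V_{-1}^I$, $V_0^I$ and every $G_h$ with $h \neq j$. By (W6) it also contains $G_j$.
So it contains $D$.
If (v) fails, then $V_n^{I_0} \in \cl(KR)$, and hence $V_j^{I_0} \in \cl(KR)$ by (W7).
By (W5), $R$ is independent from $x_I V_{j-1}^I a_j$, and the closure of the latter contains $K$ and $V_j^{I_0}$.
So $V_j^{I_0} \in \cl(K)$ by (P2). As $|I_j| = d$, this contradicts~(\ref{rho}) and $\rho(d) < \rho(d+1)$.
\end{pf}

\noindent
Apply Lemma~\ref{existence of boxes} to $D$, $a_1, \ldots, a_n$ and $V_n^I$.
This gives an $n$-box $(a_w Z_w : w \in \omega^n)$ over $D$, where $Z_w = (Z_w^i : i \in I)$ and $Z_w^i$ corresponds
to $V_n^i$. Let $z_w = (Z_w^i : i \in I_0)$.
Then $(a_w z_w : w \in \omega^n)$ is an $n$-box of width $q$ over $D$, and it is essential by part~(v).
We show that it is abelian. References (i)--(iv) are to Lemma~\ref{properties of the configuration}, transferred to
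each $a_w Z_w$ by conjugacy over $D$.

Suppose that $w$ and $w'$ differ only in coordinate $j$, and let $A = D_0 Z_w a_{j,w_j} a_{j,w'_j}$.
For $h \in [n] \setminus \{j\}$ let
\[ A_h = A \cup \{a_{h', w_{h'}} : h' \in [n] \setminus \{j, h\}\}. \]
If $i \in I_j$, then $Z_{w'}^i = Z_w^i$, by (iii) and the last part of Lemma~\ref{existence of boxes}.
If $i \in I_h$, then (iii) applied to $w$ gives $V_0^i \in \cl(A_h)$, and (iii) applied to $w'$ then gives
$Z_{w'}^i \in \cl(A_h)$. Since $|I_j \cup I_h| = 2d \geq d+1$, we conclude from (ii) that
\begin{equation}\label{omit h}
Z_{w'} \in \cl(A_h) \quad \text{for every } h \in [n] \setminus \{j\}.
\end{equation}
By (i) and (iv), the tuples $Z_w, a_{1,w_1}, \ldots, a_{n,w_n}$ are independent over $D_0$.
Moreover $a_{j,w'_j}$ is independent from $D$ over $D_0$ by (i), and from $a_w$ over $D$ by the definition of a box.
So it is independent from $Z_w a_w$ over $D_0$.
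It follows that the tuples $a_{h,w_h}$ with $h \neq j$ are independent over $A$.
Now (P3) and~(\ref{omit h}) give $Z_{w'} \in \cl(A)$.
Finally $Z_w \in \cl(D_0 z_w)$ by (ii), so
\[ z_{w'} \in \cl(D z_w a_{j,w_j} a_{j,w'_j}). \]
Thus the box is essential and abelian, with $n \geq n(q)$.
This contradicts Proposition~\ref{no abelian boxes}, and Theorem~\ref{pregeometries} is proved.
\hfill $\square$

\section{The bound on the rank}\label{rank}

\noindent
We now turn to Theorem~\ref{main}. First note that its bound cannot be lowered.
For $r \geq 1$, equip $\omega^r$ with the equivalence relations $E_i$, $0 < i < r$, where $E_i$ holds of two sequences
with the same first $i$ entries. This structure is binary, homogeneous and stable.
It has rank $r$ and exactly $r+1$ complete 2-types.

The proof is completed in Section~\ref{proof of main}. In preparation we show that ranks are finite, that
independence is trivial, and that every nonalgebraic element has an element of rank 1 in its algebraic closure.

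\begin{prop}\label{finite rank}
If $T$ is rosy, then every type of an imaginary element has finite $\uth$-rank.
If $T$ is simple, then every such type has finite $\su$-rank.
\end{prop}

\begin{pf}
We give the argument for \th-forking and local \th-ranks. The argument for forking and local $D$-ranks is identical.
Let $p$ be a complete type over $B$ in a sort $S$, and let $(a_i : i \leq \omega)$ be a Morley sequence in $p$.
Put $A = \{a_i : i < \omega\}$. The type $\tp(a_\omega / BA)$ does not \th-fork over $B$.
It is finitely satisfiable in $A$, so it does not \th-fork over $A$ either.
By Fact~\ref{facts on rosy theories}~(ii), $p$ has the same local ranks as $\tp(a_\omega / A)$.
These depend only on the type of $(a_i : i < \omega)$ over $\es$.

By Lemma~\ref{few sequences}, only finitely many families of local ranks therefore occur for complete types in $S$,
over all sets of parameters. The members of a chain of \th-forking extensions have pairwise different families of local
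ranks, so the length of such a chain is bounded.
\end{pf}

\noindent
Until further notice $T$ is rosy, $\ind$ denotes \th-independence and $\rk$ denotes $\uth$-rank.
Elements and parameters are again arbitrary imaginaries.
By finiteness of rank and finite character, for all $a$ and $C$ there is a finite $D \subseteq C$ with $a \ind_D C$.

\begin{defin}{\rm
A {\em chart} for $a$ over a finite set $D$ is a pair $(b, e)$ such that $b \ind_D a$, $e \in \acl(Dba)$ and $\rk(e/Db) = 1$.
}\end{defin}

\noindent
The next observation is standard; compare \cite[Section 2.4]{Sim}.

\begin{lem}\label{charts exist}
If $D$ is finite and $a \notin \acl(D)$, then $a$ has a chart over $D$.
\end{lem}

\begin{pf}
Let $r = \rk(a/D)$, and take $E \supseteq D$ with $\rk(a/E) = r-1$.
Then $\tp(a/E)$ implies a finite disjunction of formulas $\varphi_i(x, e_i)$, where $\varphi_i(x, e_i)$ strongly
divides over $Db_i$. After moving the $b_i$ and $e_i$ by an automorphism fixing $E$, we may assume that $a$ is
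independent from all of them over $E$.
Choose $i$ such that $\varphi_i(a, e_i)$ holds, and put $b = b_i$ and $e = e_i$.
Strong dividing gives $e \in \acl(Dba) \setminus \acl(Db)$. Therefore
\[ r \ \geq \ \rk(a/Db) \ = \ \rk(e/Db) + \rk(a/Dbe) \ \geq \ 1 + (r-1). \]
Equality must hold throughout, so $(b, e)$ is a chart.
\end{pf}

\begin{lem}\label{triviality}
Three sets which are pairwise independent over a set $D$ are independent over $D$.
\end{lem}

\begin{pf}
By finite character it suffices to consider finite tuples $a$, $b$, $c$.
We may take $D$ finite, by replacing it with a finite subset over which $abc$ is independent from $D$.
Choose a counterexample, over any finite $D$, for which $\rk(a/D) + \rk(b/D) + \rk(c/D)$ is least.
None of the three ranks is 0.

Suppose that $\rk(a/D) \geq 2$. Take a chart $(b', e)$ for $a$ over $D$, and move it over $Da$ so that
$b' \ind_D abc$. Adding $b'$ to $D$, we get $e \in \acl(Da)$ with $\rk(e/D) = 1$.
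Now $e, b, c$ are pairwise independent over $D$, so $e \ind_D bc$ by minimality.
Hence $a, b, c$ are pairwise independent over $De$. Since $\rk(a/De) < \rk(a/D)$, minimality gives $a \ind_{De} bc$.
By transitivity $a \ind_D bc$, a contradiction.

By symmetry, $a$, $b$ and $c$ all have rank 1 over $D$. So $a \in \acl(Dbc)$, while
$a \notin \acl(Db) \cup \acl(Dc)$. Let $X$ be the $D$-definable set of all realizations of $\tp(a/D)$, $\tp(b/D)$ and
$\tp(c/D)$. By additivity of rank, algebraic closure over $D$ has the exchange property on $X$.
This contradicts Theorem~\ref{pregeometries}.
\end{pf}

\noindent
Next we remove the parameter $b$ from a chart. Together with Lemma~\ref{charts exist} this gives a coordinatization
theorem, of the kind proved in \cite{CHL} for $\omega$-categorical $\omega$-stable structures and in \cite{OS} for
rosy homogeneous NIP structures.

\begin{lem}\label{descent}
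If $(b, e)$ is a chart for $a$ over $D$, then there is $e^* \in \acl(Da)$ such that $\rk(e^*/D) = 1$ and $e^*$ is
interalgebraic with $e$ over $Db$.
\end{lem}

\begin{pf}
We may assume that $D = \es$. We begin with an observation.
Let $(b, e)$ be a chart for some $v$, and let $v' \equiv_{be} v$ with $v' \ind_{be} v$. Then
\begin{equation}\label{doubling}
b \ind vv' \quad \text{and} \quad \rk(vv') = 2\,\rk(v) - 1.
\end{equation}
Indeed, $\rk(vv'/b) = 1 + 2(\rk(v) - 1) = 2\,\rk(v) - 1$.
If $v \ind v'$, then $v, v', b$ would be pairwise independent but not independent, contrary to Lemma~\ref{triviality}.
So $\rk(vv') \leq 2\,\rk(v) - 1$, and~(\ref{doubling}) follows.

Take $a' \equiv_{be} a$ with $a' \ind_{be} a$, and let $u = (a, a')$.
For realizations $u_1$ and $u_2$ of $\tp(u)$, write $u_1 \approx u_2$ if there are $b'$ and $e'$ such that
$b' \ind u_1 u_2$, $\rk(e'/b') = 1$, and $e' \in \acl(b'x)$ for each of the four components $x$ of $u_1$ and $u_2$.
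This relation is invariant and symmetric, and it is reflexive by~(\ref{doubling}).

To prove transitivity, let $(b', e')$ witness $u_1 \approx u_2$ and let $(b'', e'')$ witness $u_2 \approx u_3$.
Moving the first pair over $u_1 u_2$ and then the second over $u_2 u_3$, we may assume that $b'$, $b''$ and
$u_1 u_2 u_3$ are independent. Put $B = b'b''$ and $u_2 = (a_2, a'_2)$.
Both $e'$ and $e''$ have rank 1 over $B$, and both lie in $\acl(Ba_2) \cap \acl(Ba'_2)$.
By submodularity of rank and~(\ref{doubling}),
\[ \rk(e'e''/B) \ \leq \ \rk(a_2/B) + \rk(a'_2/B) - \rk(a_2 a'_2/B) \ = \ 1. \]
So $e'$ and $e''$ are interalgebraic over $B$, and $(B, e')$ witnesses $u_1 \approx u_3$.

Thus $\approx$ is a $\es$-definable equivalence relation. Let $e^*$ be the class of $u$.
Equivalent pairs are never independent: if $u_1 \ind u_2$ and $b' \ind u_1 u_2$, then $u_1 \ind_{b'} u_2$, so no
suitable $e'$ exists. Hence $e^* \notin \acl(\es)$, since otherwise an independent copy of $u$ over $e^*$ would be both
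equivalent to $u$ and independent from it.

By~(\ref{doubling}), $(b, e)$ is also a chart for $u$. Take $u' \equiv_{be} u$ with $u' \ind_{be} u$.
Applying~(\ref{doubling}) to $u$ gives $b \ind uu'$, so $(b, e)$ witnesses $u \approx u'$.
Therefore $e^* \in \dcl(u) \cap \dcl(u') \subseteq \acl(be)$.
Since $b \ind u$ we have $\rk(e^*) = \rk(e^*/b) \leq 1$.
So this rank is 1, and $e^*$ is interalgebraic with $e$ over $b$.
Finally $e^* \in \acl(ba)$ and $b \ind ae^*$, which gives $e^* \in \acl(a)$.
\end{pf}

\begin{cor}\label{coordinatization}
If $D$ is finite and $a \notin \acl(D)$, then there is $e \in \acl(Da)$ with $\rk(e/D) = 1$.
\end{cor}

\subsection{Proof of Theorem~\ref{main}}\label{proof of main}

Clearly (b) implies (a), and (c) implies (a) by Fact~\ref{facts on rosy theories}~(v).
So assume that $T$ is rosy. It is superrosy by Proposition~\ref{finite rank}, and trivial by Lemma~\ref{triviality}.
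We first prove 1-basedness. For superstable theories of finite rank, the corresponding implication from triviality
is due to Goode \cite{Goo}.

\begin{lem}\label{one-based}
For all sets $A$, $B$ and $C$, we have $A \ind_C B$ if and only if $\acl(AC) \cap \acl(BC) = \acl(C)$.
\end{lem}

\begin{pf}
The implication from left to right holds for every strict independence relation.
For the converse, we first show that if $D$ is finite and $a \nind_D b$, then $\acl(Da) \cap \acl(Db)$ has an element
outside $\acl(D)$. We use induction on $\rk(a/D)$, which is positive.

By Corollary~\ref{coordinatization} there is $e \in \acl(Da)$ with $\rk(e/D) = 1$.
If $e \in \acl(Db)$ we are done. Otherwise $e \ind_D b$, so $a \nind_{De} b$.
By induction there is $f \in \acl(Da) \cap \acl(Deb)$ with $f \notin \acl(De)$.
By Corollary~\ref{coordinatization} we may assume that $\rk(f/De) = 1$.
Now $(e, f)$ is a chart for $b$ over $D$. Lemma~\ref{descent} gives $f^* \in \acl(Db)$, of rank 1 over $D$, with
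$f^* \in \acl(Def) \subseteq \acl(Da)$, as required.

In general, if $A \nind_C B$, take finite $a \subseteq A$ and $b \subseteq B$ with $a \nind_C b$, and a finite
$D \subseteq C$ with $ab \ind_D C$. Then $a \nind_D b$, so there is $f \in \acl(Da) \cap \acl(Db)$ outside $\acl(D)$.
Since $f \ind_D C$, we have $f \notin \acl(C)$.
\end{pf}

\noindent
To prove (c), let $A$, $B$ and $C$ be algebraically closed, and put
\[ D = \acl\big((A \cap B) \cup (A \cap C)\big), \qquad E = \acl(DB) \cap \acl(DC). \]
By Lemma~\ref{one-based}, $A \ind_{A \cap B} B$. As $A \cap B \subseteq D \subseteq A$, this gives $A \ind_D B$, and
similarly $A \ind_D C$. It follows that $A \ind_D E$, $A \ind_E B$ and $A \ind_E C$.
Also $B \ind_E C$ by Lemma~\ref{one-based}. Lemma~\ref{triviality} gives $A \ind_E BC$, and hence $A \ind_D BC$.
Therefore $A \cap \acl(BC) \subseteq D$. The reverse inclusion is clear, so the distributive law holds.

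To prove (b), let $a$ be a real element and $r = \rk(a)$.
By Corollary~\ref{coordinatization} and additivity, there are $e_1, \ldots, e_r \in \acl(a)$ such that
$\rk(a/C_i) = r - i$ for $0 \leq i \leq r$, where $C_i = \{e_1, \ldots, e_i\}$.
Choose $a_i \equiv_{C_i} a$ with $a_i \ind_{C_i} a$. Since $C_i \subseteq \acl(a)$,
\[ \rk(a_i/a) \ = \ \rk(a_i/C_i a) \ = \ \rk(a_i/C_i) \ = \ r - i. \]
So the types $\tp(a, a_0), \ldots, \tp(a, a_r)$ are pairwise different, and $r + 1 \leq |S_2(T)|$.
This completes the proof of Theorem~\ref{main}.
\hfill $\square$

\medskip

\begin{pf}[Proof of Corollary~\ref{main corollary}]
(i) By Proposition~\ref{finite rank}, $T$ is supersimple. By Fact~\ref{facts on rosy theories} it is rosy and forking
coincides with \th-forking, so Theorem~\ref{main} applies.

(ii) By (i), $T$ is superstable, and superstable $\omega$-categorical theories are $\omega$-stable \cite{Lac74}.
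By Theorem~\ref{pregeometries}, every strictly minimal set interpretable in $\mcM$ with parameters has trivial
geometry, so it is a pure set. Lachlan proved that an $\omega$-categorical $\omega$-stable structure with this property
is interpretable in $(\mathbb{Q}, <)$; see \cite{Lac87} and \cite[Section 5]{BBM}.

(iii) In a pseudoplane every line has infinitely many points, every point is on infinitely many lines, and two distinct
points are on only finitely many common lines. Suppose that one is interpreted in $\mbM$, and name the parameters.
Choose a point $a$ on a line $b$ with $\rk(ab)$ maximal. Then $a \notin \acl(b)$ and $b \notin \acl(a)$.
Let $C = \acl(a) \cap \acl(b)$, and take $a' \equiv_{\acl(b)} a$ with $a' \ind_b a$.
Then $a' \neq a$, so $b \in \acl(aa')$.
By Lemma~\ref{one-based}, $a \ind_C b$, so $a' \ind_C b$ and hence $a' \ind_C ab$.
Thus $a' \ind_a b$, which forces $b \in \acl(a)$, a contradiction.
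\end{pf}

\noindent
The homogeneous structure $\mcN$ was needed only to obtain $\omega$-categoricity and the colourings of
Lemma~\ref{colouring}. The first alone would not suffice, since an infinite vector space over a finite field is
$\omega$-categorical and strongly minimal, while its lattice of subspaces is not distributive.

\end{document}
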